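\documentclass[11pt]{amsart}
\title{Minima and Slopes of Hermitian Spaces over the Algebraic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{abstract}
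We show that the slopes $\mu_1,\dots,\mu_n$ of a Hermitian vector bundle over a ring of integers determine the essential minimum of its height up to a factor independent of the rank and of the number field. The square of the essential minimum lies between $e^{\gamma-1}\sum e^{-2\mu_i}$ and $e^{\gamma}\sum e^{-2\mu_i}$, where $\gamma$ is Euler's constant. It follows that the $i$th minimum over $\Qbar$ is at most $\sqrt{e^{\gamma}n}\,e^{-\mu_i}$, and that Banaszczyk's transference theorem holds over $\Qbar$, for every index, with constant $e^{\gamma}n$. These bounds for Zhang's minima have the optimal order of growth. The previous bounds had order $n$ and $n^2$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Hermitian vector bundle of rank $n$ over the ring of integers of a number field, for example a Euclidean lattice. Every nonzero vector $x\in E\otimes\Qbar$ has a multiplicative height $H(x)$, which depends only on the corresponding point of the projective space $\PP(E)$. For $1\le i\le n$, the {\em Roy--Thunder minimum} $\Lambda_i(E)$ is the infimum of the numbers $t$ such that the vectors of height at most $t$ span a space of dimension at least $i$. The {\em Zhang minimum} $Z_i(E)\ge\Lambda_i(E)$ is defined in the same way, with the Zariski closure in place of the span. The last one, $Z_n(E)$, is the {\em essential minimum}. It governs the height of the smallest vectors avoiding a given hypersurface.

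The bundle $E$ also has Harder--Narasimhan slopes $\mu_1(E)\ge\dots\ge\mu_n(E)$. These can be read off from covolumes of sublattices without extending the number field, and they behave exactly under duality. We are concerned with the following problem, which has been studied by Chen \cite{chen:comparaison, chen:iccm}, Gaudron \cite{gaudron} and Balla\"y \cite{ballay}.

\begin{problem}\label{problem-main}
How closely do the slopes of $E$ determine its minima over $\Qbar$? In particular, how fast do the best constants in the inequalities
$$Z_i(E)\le C_n\, e^{-\mu_i(E)}\quad\text{and}\quad Z_i(E)\,Z_{n+1-i}(E^\vee)\le C_n'\qquad(1\le i\le n)$$
grow with $n$?
\end{problem}

An inequality of the second kind is called an {\em absolute transference theorem}. Write $\eta_n=1+\frac12+\dots+\frac1n$, with $\eta_0=0$, and let $\gamma=\lim(\eta_n-\log n)$.

For $i=1$, Zhang's theorem on successive minima \cite{zhang} gives the first inequality with the constant $e^{(\eta_n-1)/2}$, which has order $\sqrt n$. However, Zhang's upper bound applies to the product of the minima, and it allows the later minima to be very large when the earlier ones are small. Our main result bounds the last minimum from both sides, with a loss that does not depend on $n$.

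\begin{theorem}[Theorem \ref{thm-main} and Proposition \ref{prop-sharp}]\label{thm-main-intro}
For every $E$ of rank $n$,
$$e^{\gamma-1}\sum_{i=1}^n e^{-2\mu_i(E)}\;<\;Z_n(E)^2\;<\;e^{\gamma}\sum_{i=1}^n e^{-2\mu_i(E)}.$$
The constant $e^{\gamma-1}$ is best possible. The constant $e^{\gamma}$ cannot be replaced by a number less than $1$.
\end{theorem}

The same argument answers both parts of Problem \ref{problem-main}. The constant $C_n$ has order $\sqrt n$ and the constant $C_n'$ has order $n$.

\begin{theorem}[Theorem \ref{thm-minima} and Proposition \ref{prop-sharp}]\label{thm-minima-intro}
For every $E$ of rank $n$ and $1\le i\le n$,
$$1\le \Lambda_i(E)\,e^{\mu_i(E)}\le Z_i(E)\,e^{\mu_i(E)}\le e^{\eta_{n-1}/2}<\sqrt{e^{\gamma}n}.$$
For every $n$ and $i$, and for both kinds of minima, the bound $e^{\eta_{n-1}/2}$ is within a factor $\sqrt e$ of the best possible one.
\end{theorem}

\begin{theorem}[Theorem \ref{thm-transference} and Proposition \ref{prop-sharp}]\label{thm-transference-intro}
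For every $E$ of rank $n$ and $1\le i\le n$,
$$1\le\Lambda_i(E)\,\Lambda_{n+1-i}(E^\vee)\le Z_i(E)\,Z_{n+1-i}(E^\vee)\le e^{\eta_{n-1}}<e^{\gamma}n.$$
The best constant $C_n'$ in Problem \ref{problem-main} satisfies $e^{\eta_n-1}\le C_n'\le e^{\eta_{n-1}}$.
\end{theorem}

The proofs rest on an inequality for projections from tangent spaces (see Theorem \ref{thm-tangent}). Let $Z(\cdot)$ denote the essential minimum, and let $W\subset\PP(E)$ be an irreducible subvariety with affine tangent spaces $T_x$. We show that
$$Z(E)^2\le Z(W)^2+\sup_x Z(E/T_x)^2 .$$
The degree of $W$ and the heights of the spaces $T_x$ do not appear. Since the minimal slope cannot decrease in a quotient, any subvariety with a dense set of small points can be used for an induction on the rank. Zhang's theorem provides such a subvariety. We do not know its dimension $j-1$, but we can arrange that $Z(W)^2$ is at most proportional to $j$, and this is what the induction needs.

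Read in the other direction, the inequality bounds the essential minimum of a subvariety from below in terms of its secant varieties (see Theorem \ref{thm-secant}).

\subsection*{Comparison with Earlier Work}

The geometry of numbers over $\Qbar$ goes back to Roy and Thunder \cite{roythunder} and Zhang \cite{zhang}. Gaudron and R\'emond \cite{gr:minima, gr:siegel} showed that the bound for the first minimum which follows from Zhang's theorem is optimal.

For the ordinary minima of a Euclidean lattice, Banaszczyk \cite{banaszczyk} proved the transference inequality with constant $n$. Its extension to number fields involves the discriminant, so it gives no bound over $\Qbar$. Pekker \cite{pekker} proved that $\Lambda_i(E)\Lambda_{n+1-i}(E^\vee)\le e^{(n-1)/2}$, and Gaudron \cite[\S 4.3]{gaudron} asked for a polynomial bound. Chen \cite{chen:comparaison, chen:iccm} proposed to approach these questions through a conjectural description of the essential minimum by small sections.

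The closest work to ours is that of Balla\"y \cite{ballay}. He proved Chen's conjecture and deduced, from estimates for slopes of symmetric powers, that
$$Z_i(E)\,e^{\mu_i(E)}\le e^{\eta_{n-1}}\quad\text{and}\quad Z_i(E)\,Z_{n+1-i}(E^\vee)\le e^{\eta_{i-1}+\eta_{n-i}}$$
\cite[Theorems 1.7 and 1.8]{ballay}. Theorem \ref{thm-minima-intro} replaces the first constant by its square root. Theorem \ref{thm-transference-intro} agrees with the second bound for $i=1$ and $i=n$ and improves it for all other $i$. For $i$ near $n/2$, the improvement is from order $n^2$ to order $n$. Balla\"y's solution of Chen's conjecture is an essential input for us, and we state it in \S\ref{sec-prelim}.

When $E$ is an orthogonal sum of lines, the height is toric and its essential minimum is computed by the theory of Burgos Gil, Philippon and Sombra \cite{bps}. The statement of Theorem \ref{thm-main-intro} is analogous to the estimates for the covering radius of a Euclidean lattice in terms of its canonical filtration, due to Regev and Stephens-Davidowitz \cite{rsd} and Dadush \cite{dadush}. In particular, the linear case of our tangent inequality is the analogue of the classical Pythagorean inequality for covering radii, and our lower bound follows Dadush's idea of combining volume bounds from all the quotients in a filtration. Differentiating a section at a general point of a subvariety along which it has constant multiplicity is a standard technique (see, for example, \cite{ekl}).

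\subsection*{Questions and Further Directions}

We have not determined the best upper constant in Theorem \ref{thm-main-intro}. It lies between $1$ and $e^\gamma=1.781\ldots$, and orthogonal sums of lines give the value $1$.

\begin{question}
Is $Z_n(E)^2\le\sum_i e^{-2\mu_i(E)}$ for every $E$? Equivalently, does $\ZZ^n$ have the largest essential minimum among semistable bundles of rank $n$ and slope $0$?
\end{question}

The equivalence follows from Corollary \ref{cor-linear}. The next question asks for a reverse Minkowski theorem over $\Qbar$.

\begin{question}\label{question-reverse}
Is there an absolute constant $c>0$ such that $Z(W)^2\ge c\,(\dim W+1)$ for every semistable $E$ of slope $0$ and every irreducible subvariety $W\subset\PP(E)$?
\end{question}

By Remark \ref{rem-nondefective}, this bound holds when the secant varieties of $W$ fill $\PP(E)$ at the expected step.

\section{Preliminaries}\label{sec-prelim}

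Let $L$ be a number field. For a place $w$ of $L$, let $|\cdot|_w$ be the absolute value extending the usual real or $p$-adic one, and set $n_w=[L_w:\QQ_w]/[L:\QQ]$. Then $\sum_{w\mid\infty}n_w=1$, and the product formula reads $\prod_w|a|_w^{n_w}=1$ for $a\in L^*$.

A Hermitian vector bundle over the ring of integers $\OO_K$ of a number field $K\subset \Qbar$ is a finitely generated projective $\OO_K$-module, together with a conjugation invariant family of Hermitian norms indexed by the embeddings $K\to\CC$. All the invariants below are unchanged by finite extensions of $K$. We therefore extend $K$ whenever convenient, and refer to the resulting $\Qbar$-vector space $E$, with this structure, as a {\em Hermitian space}. Duals, subspaces and quotients of Hermitian spaces are Hermitian spaces. Here a subspace carries the saturated submodule and the restricted norms, and a quotient carries the quotient module and the quotient norms.

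If $x\in E$ is defined over $L\supset K$, then it has a norm $\|x\|_w$ at every place $w$ of $L$. At a finite place, this is the largest absolute value of the coordinates of $x$ in a local basis of the module. The height of $x\ne0$ is
$$H(x)=\prod_w\|x\|_w^{n_w}.$$
It is a function on the space $\PP(E)$ of lines in $E$, and we use the same letter for a point of $\PP(E)$ and a vector representing it. At each place, the norm of a vector in a quotient is the least norm of a local lift. Hence, passing to a quotient does not increase heights.

Let $n=\dim E\geq 1$ and let $H(E)$ be the height of a nonzero vector in $\bigwedge^nE$. We have $H(E)=H(F)H(E/F)$ for every subspace $F$. The {\em slope} of $E$ is $\mu(E)=-\frac1n\log H(E)$, and $E$ is {\em semistable} if no nonzero subspace has larger slope. The Harder--Narasimhan filtration is the unique filtration
\begin{equation}\label{eq-HN}
0=E_0\subset E_1\subset\dots\subset E_s=E
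\end{equation}
whose graded pieces $E_a/E_{a-1}$ are semistable with strictly decreasing slopes. Repeating the slope of each piece as many times as its dimension gives $\mu_1(E)\ge\dots\ge\mu_n(E)$. The number $\mu_{\min}(E):=\mu_n(E)$ is the least slope of a nonzero quotient of $E$. Consequently,
\begin{equation}\label{eq-quotient}
\mu_{\min}(E/F)\ge\mu_{\min}(E)
\end{equation}
for every proper subspace $F$. We also have
\begin{equation}\label{eq-dual}
\mu_{n+1-i}(E^\vee)=-\mu_i(E).
\end{equation}
We refer to \cite{bostchen, gaudron} for these facts, including their compatibility with field extensions.

\begin{definition}
Let $W\subset\PP(E)$ be an irreducible closed subvariety over $\Qbar$. Its {\em essential minimum} is
$$Z(W):=\inf\{t \ | \ \text{the points of $W$ of height at most $t$ are Zariski dense in $W$}\}.$$
We write $Z(E):=Z(\PP(E))$. For $1\le i\le n$, the number $Z_i(E)$ is the infimum of the $t$ such that the Zariski closure of $\{x\in\PP(E) \ | \ H(x)\le t\}$ has dimension at least $i-1$. In particular, $Z_n(E)=Z(E)$ and $Z_1(E)=\Lambda_1(E)$.
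\end{definition}

\subsection{Two sequences of constants}
For $j\ge1$, set
$$u_j:=e^{\eta_{j-1}}\quad\text{and}\quad v_j:=e^{\eta_j-1}.$$
We also set $u_0:=0$. Both sequences are increasing, and $u_j/v_j=e^{1-1/j}<e$.

\begin{lemma}\label{lem-constants}
Let $j,k,n$ be positive integers. Then
\begin{enumerate}
\item $u_1u_2\cdots u_n=v_n^{\,n}$,
\item $u_j+u_k\le u_{j+k}$,
\item $u_j<e^{\gamma}j$ and $v_j>e^{\gamma-1}j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the identity $\eta_0+\dots+\eta_{n-1}=\sum_{l=1}^{n}\frac{n-l}{l}=n(\eta_n-1)$. Since $e^{1/(j+1)}<1+\frac1j<e^{1/j}$, the sequence $u_j/j$ is strictly increasing and the sequence $v_j/j$ is strictly decreasing. Their limits are $e^\gamma$ and $e^{\gamma-1}$, which gives (3). Adding the inequalities $u_j\le\frac{j}{j+k}u_{j+k}$ and $u_k\le\frac{k}{j+k}u_{j+k}$ gives (2).
\end{proof}

\subsection{The theorems of Zhang and Balla\"y}
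Our inequalities depend on two results from Arakelov geometry. The first is Zhang's theorem on successive minima for the variety $\PP(E)$, whose height is $\frac n2(\eta_n-1)-n\mu(E)$. See also \cite[\S 3.1]{gr:minima} and \cite[Theorem 1.4]{ballay}.

\begin{theorem}\cite[Theorem 5.2]{zhang}\label{thm-zhang}
Every Hermitian space $E$ of dimension $n$ satisfies
$$\Big(\prod_{i=1}^nZ_i(E)^2\Big)^{1/n}\le v_n\,e^{-2\mu(E)}\le Z(E)^2 .$$
\end{theorem}

Let $P$ be a nonzero homogeneous polynomial of degree $d\ge1$ on $E$, defined over $L$. At a place $w$ of $L$, let $\|P\|_w$ be the supremum of $|P(z)|_w/\|z\|_w^d$ over the nonzero vectors $z$ with coordinates in an algebraic closure of $L_w$. At a finite place, this is the largest absolute value of the coefficients of $P$ in a local basis of the module. Set $H(P):=\prod_w\|P\|_w^{n_w}$.

\begin{theorem}\cite[Theorem 1.2]{ballay}\label{thm-ballay}
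For every nonzero Hermitian space $E$,
$$Z(E)=\sup_P H(P)^{-1/\deg P},$$
where $P$ ranges over the nonzero homogeneous polynomials of positive degree on $E$.
\end{theorem}

The inequality $\ge$ is elementary, since the product formula gives $1\le H(P)H(x)^{\deg P}$ whenever $P(x)\ne0$. The inequality $\le$ is Balla\"y's theorem that the essential minimum equals the asymptotic maximal slope, applied to $\OO_{\PP(E)}(1)$ with its natural semipositive metrics.

\section{Projection from tangent spaces}\label{sec-tangent}

In this section, we bound the essential minimum of $E$ using a subvariety of $\PP(E)$ and the quotients of $E$ by its tangent spaces. For a smooth point $x$ of a subvariety $W\subset\PP(E)$, let $T_x\subset E$ denote the tangent space at $x$ of the affine cone over $W$. It is a linear subspace of dimension $\dim W+1$ containing $x$.

Let $P$ be a nonzero homogeneous polynomial of degree $d$ on $E$, and suppose that $P$ vanishes to order exactly $m$ at a nonzero vector $x$. Then $0\le m\le d$. The {\em leading form} of $P$ at $x$ is the nonzero form of degree $m$ given in linear coordinates by
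$$P_x(y):=\sum_{|\alpha|=m}\frac{\partial^\alpha P(x)}{\alpha!}\,y^\alpha .$$
By homogeneity, $P_x(y)$ is the coefficient of $a^{d-m}b^m$ in the binary form $P(ax+by)$.

The next lemma is classical. We include its short proof because it is the reason that a nonlinear subvariety can play the role of a linear one.

\begin{lemma}\label{lem-cone}
Let $W\subset\PP(E)$ be an irreducible subvariety and let $P$ be a nonzero homogeneous polynomial on $E$. There is a dense open set of smooth points $x\in W$ for which $P_x$ is the pullback of a form on $E/T_x$.
\end{lemma}

\begin{proof}
Let $m$ be the least order of vanishing of $P$ at a point of $W$. The smooth points where the order equals $m$ form a dense open subset of $W$. Let $x$ be such a point. If $m=0$, then $P_x$ is constant. Otherwise, each derivative $\partial^\beta P$ with $|\beta|=m-1$ vanishes identically on the cone over $W$. Hence $\partial_v\partial^\beta P(x)=0$ for every $v\in T_x$, and
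$$\partial_vP_x(y)=\sum_{|\beta|=m-1}\frac{\partial_v\partial^\beta P(x)}{\beta!}\,y^\beta=0 .$$
Since the characteristic is zero, $P_x$ is invariant under translation by $T_x$.
\end{proof}

\begin{proposition}\label{prop-cauchy}
Let $P$ be a nonzero homogeneous polynomial of degree $d\ge1$ on $E$. Let $T\subset E$ be a proper subspace and let $x\in T$ be a nonzero vector such that $P_x$ is the pullback of a form $Q$ on $E/T$. If $y\in E/T$ is a nonzero vector with $Q(y)\ne0$, then
$$H(P)^{-2/d}\le H(x)^2+H(y)^2,$$
where $H(y)$ is the height in $E/T$.
\end{proposition}

\begin{proof}
Choose a number field $L$ over which all the data are defined. Let $m=\deg Q$ and $\tau=m/d$. For any lift $\tilde y$ of $y$, over any extension of $L$, the number $Q(y)$ is the coefficient of $a^{d-m}b^m$ in $P(ax+b\tilde y)$. We may therefore use a different lift at each place.

Let $w$ be a finite place, and choose a local lift with $\|\tilde y\|_w=\|y\|_w$. In a local basis, the coefficient in question is a polynomial of bidegree $(d-m,m)$ in $(x,\tilde y)$, whose coefficients are integer multiples of those of $P$. The ultrametric inequality gives
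\begin{equation}\label{eq-finite}
|Q(y)|_w\le\|P\|_w\,\|x\|_w^{d-m}\,\|y\|_w^m .
\end{equation}

Let $w$ be an infinite place, and let $\tilde y$ be the lift orthogonal to $T$. Then $\|\tilde y\|_w=\|y\|_w$ and $\tilde y$ is orthogonal to $x$. If $a,b\in\CC$ satisfy
$$|a|\,\|x\|_w=\sqrt{1-\tau}\quad\text{and}\quad |b|\,\|y\|_w=\sqrt\tau,$$
then $ax+b\tilde y$ is a unit vector, so $|P(ax+b\tilde y)|\le\|P\|_w$. Cauchy's estimate on this product of circles gives
\begin{equation}\label{eq-infinite}
(1-\tau)^{(d-m)/2}\,\tau^{m/2}\,|Q(y)|_w\le\|P\|_w\,\|x\|_w^{d-m}\,\|y\|_w^m .
\end{equation}
With the convention $0^0=1$, this also holds when $\tau$ is $0$ or $1$, since $Q(y)$ is then $P(x)$ or $P(\tilde y)$.

Raise \eqref{eq-finite} and \eqref{eq-infinite} to the powers $n_w$ and multiply over all places. As $Q(y)\in L^*$, the product formula yields
$$(1-\tau)^{(d-m)/2}\,\tau^{m/2}\le H(P)\,H(x)^{d-m}\,H(y)^m .$$
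If $\tau$ is $0$ or $1$, this implies the proposition at once. Otherwise, by the weighted inequality of arithmetic and geometric means,
\[
H(P)^{-2/d}\le\left(\frac{H(x)^2}{1-\tau}\right)^{1-\tau}\left(\frac{H(y)^2}{\tau}\right)^{\tau}\le H(x)^2+H(y)^2. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm-tangent}
Let $W\subsetneq\PP(E)$ be an irreducible subvariety and let $U$ be a dense open subset of its smooth locus. Then
$$Z(E)^2\le Z(W)^2+\sup_{x\in U}Z(E/T_x)^2 .$$
\end{theorem}

\begin{proof}
We may assume that the supremum is finite. Fix real numbers $t>Z(W)$ and $t'>\sup_{x\in U}Z(E/T_x)$. Let $P$ be a nonzero homogeneous polynomial of degree $d\ge1$ on $E$.

The points of height at most $t$ are Zariski dense in $W$. By Lemma \ref{lem-cone}, we can therefore find $x\in U$ such that $H(x)\le t$ and $P_x$ is the pullback of a nonzero form $Q$ on $E/T_x$. The points of height at most $t'$ are Zariski dense in $\PP(E/T_x)$. Hence, there is a nonzero $y\in E/T_x$ with $H(y)\le t'$ and $Q(y)\ne0$. Proposition \ref{prop-cauchy} now shows that
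$$H(P)^{-2/d}\le t^2+t'^2 .$$
The right hand side does not depend on $P$, so $Z(E)^2\le t^2+t'^2$ by Theorem \ref{thm-ballay}. Letting $t$ and $t'$ decrease to their lower bounds finishes the proof.
\end{proof}

Taking $W$ to be linear, we obtain the following special case.

\begin{corollary}\label{cor-linear}
If $F$ is a nonzero proper subspace of $E$, then
$$Z(E)^2\le Z(F)^2+Z(E/F)^2.$$
\end{corollary}

\section{The essential minimum}\label{sec-essential}

In this section, we prove the two inequalities in Theorem \ref{thm-main-intro}. We first bound the essential minimum in terms of the minimal slope alone.

\begin{theorem}\label{thm-minslope}
Every Hermitian space $E$ of dimension $n\ge 1$ satisfies
$$Z(E)^2\le u_n\,e^{-2\mu_{\min}(E)} .$$
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=1$, both sides are equal to $H(E)^2$. Assume that $n>1$ and set $b=e^{-2\mu_{\min}(E)}$. Since $\mu(E)\ge\mu_{\min}(E)$, Theorem \ref{thm-zhang} and Lemma \ref{lem-constants} (1) give
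$$\prod_{j=1}^nZ_j(E)^2\le v_n^{\,n}\,b^n=\prod_{j=1}^n(u_jb).$$
Hence, there is an index $j$ such that
\begin{equation}\label{eq-goodindex}
Z_j(E)^2\le u_jb .
\end{equation}
If $j=n$, this is the desired inequality, so assume that $j<n$.

Let $t>Z_j(E)$. We claim that
\begin{equation}\label{eq-step}
Z(E)^2\le t^2+u_{n-j}b .
\end{equation}
The Zariski closure of the points of height at most $t$ has an irreducible component $W$ of dimension at least $j-1$. These points are dense in every component of their closure, so $Z(W)\le t$. If $W=\PP(E)$, then \eqref{eq-step} is clear. Otherwise, for every smooth point $x\in W$, the space $E/T_x$ is nonzero and has dimension at most $n-j$. By the induction hypothesis and \eqref{eq-quotient},
$$Z(E/T_x)^2\le u_{n-j}\,e^{-2\mu_{\min}(E/T_x)}\le u_{n-j}b .$$
The claim then follows from Theorem \ref{thm-tangent}.

Let $t$ tend to $Z_j(E)$ in \eqref{eq-step}. By \eqref{eq-goodindex} and Lemma \ref{lem-constants} (2), we obtain
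\[
Z(E)^2\le(u_j+u_{n-j})\,b\le u_nb. \qedhere
\]
\end{proof}

For the lower bound, we will use the superadditivity of the geometric mean, which is a form of H\"older's inequality. Since $\sum_{w\mid\infty}n_w=1$, any nonnegative numbers $c_{a,w}$ satisfy
\begin{equation}\label{eq-holder}
\prod_{w\mid\infty}\Big(\sum_ac_{a,w}\Big)^{n_w}\ge\sum_a\prod_{w\mid\infty}c_{a,w}^{\,n_w}.
\end{equation}

\begin{theorem}\label{thm-main}
Let $E$ be a Hermitian space of dimension $n\ge1$ with Harder--Narasimhan filtration \eqref{eq-HN}. Set $b_0=0$, and for $1\le a\le s$ set
$$r_a=\dim E_a/E_{a-1},\qquad N_a=\dim E/E_{a-1},\qquad b_a=e^{-2\mu(E_a/E_{a-1})}.$$
Then
\begin{equation}\label{eq-precise}
\sum_{a=1}^s(b_a-b_{a-1})\,v_{N_a}\;\le\;Z(E)^2\;\le\;\sum_{a=1}^sb_a\,u_{r_a}.
\end{equation}
In particular,
$$e^{\gamma-1}\sum_{i=1}^ne^{-2\mu_i(E)}<Z(E)^2<e^{\gamma}\sum_{i=1}^ne^{-2\mu_i(E)} .$$
\end{theorem}

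\begin{proof}
Applying Corollary \ref{cor-linear} along the filtration gives $Z(E)^2\le\sum_aZ(E_a/E_{a-1})^2$. The graded pieces are semistable, so $Z(E_a/E_{a-1})^2\le b_au_{r_a}$ by Theorem \ref{thm-minslope}. This is the upper bound in \eqref{eq-precise}.

We turn to the lower bound. At an infinite place $w$, write a vector as $x=x_1+\dots+x_s$, where $x_c$ lies in the orthogonal complement of $E_{c-1}$ in $E_c$ at $w$. For $1\le a\le s$, define
$$M_{a,w}(x):=\sum_{c=a}^s\frac{\|x_c\|_w^2}{b_c}.$$
We have $0=b_0<b_1<\dots<b_s$, and comparing the coefficients of each $\|x_c\|_w^2$ shows that
\begin{equation}\label{eq-abel}
\|x\|_w^2=\sum_{a=1}^s(b_a-b_{a-1})\,M_{a,w}(x).
\end{equation}

The forms $M_{a,w}$ descend to a conjugation invariant family of positive definite Hermitian forms on $E/E_{a-1}$. Let $G_a$ be the Hermitian space given by these forms and the quotient module, and let $H_a$ be its height. For $c\ge a$, the subquotient of $G_a$ corresponding to $E_c/E_{c-1}$ is obtained from $E_c/E_{c-1}$ by multiplying the archimedean norms by $b_c^{-1/2}$. Its slope is therefore $0$. Hence $\mu(G_a)=0$, and $Z(G_a)^2\ge v_{N_a}$ by Theorem \ref{thm-zhang}.

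Fix $0<\epsilon<1$. It follows that, for $x$ outside a proper closed subset of $\PP(E)$, the image $\bar x_a$ of $x$ in each $G_a$ is nonzero and satisfies $H_a(\bar x_a)^2\ge(1-\epsilon)v_{N_a}$. Take such a vector $x$ and set $\phi=\prod_{w\nmid\infty}\|x\|_w^{2n_w}$. At a finite place, the norm of $\bar x_a$ is at most that of $x$. Thus
$$\phi\prod_{w\mid\infty}M_{a,w}(x)^{n_w}\ge H_a(\bar x_a)^2\ge(1-\epsilon)\,v_{N_a}.$$
By \eqref{eq-abel} and \eqref{eq-holder}, we obtain
\begin{align*}
H(x)^2&=\phi\prod_{w\mid\infty}\Big(\sum_a(b_a-b_{a-1})M_{a,w}(x)\Big)^{n_w}\\
&\ge\sum_a(b_a-b_{a-1})\,\phi\prod_{w\mid\infty}M_{a,w}(x)^{n_w}\;\ge\;(1-\epsilon)\sum_a(b_a-b_{a-1})\,v_{N_a}.
\end{align*}
Since this holds on a dense open set and $\epsilon$ is arbitrary, the lower bound in \eqref{eq-precise} follows.

Finally, $N_a=r_a+\dots+r_s$, so
$$\sum_a(b_a-b_{a-1})N_a=\sum_ab_ar_a=\sum_{i=1}^ne^{-2\mu_i(E)}.$$
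The last assertion now follows from Lemma \ref{lem-constants} (3).
\end{proof}

\section{Successive minima and transference}\label{sec-minima}

In this section, we compare each minimum with the corresponding slope and deduce the transference theorem. We then show that little can be gained in the constants.

\begin{theorem}\label{thm-minima}
Let $E$ be a Hermitian space of dimension $n$ and let $1\le i\le n$. Let $k$ be the largest index such that $\mu_k(E)=\mu_i(E)$. Then
$$1\le\Lambda_i(E)\,e^{\mu_i(E)}\le Z_i(E)\,e^{\mu_i(E)}\le\sqrt{u_k}\le\sqrt{u_n}.$$
\end{theorem}

\begin{proof}
Let $E_a$ be the step of the Harder--Narasimhan filtration with $\dim E_{a-1}<i\le\dim E_a$. Then $\dim E_a=k$ and $\mu_{\min}(E_a)=\mu_i(E)$. Since $\PP(E_a)$ has dimension at least $i-1$, Theorem \ref{thm-minslope} gives
$$Z_i(E)\le Z(E_a)\le\sqrt{u_k}\,e^{-\mu_i(E)}.$$

The remaining inequalities are well known. The Zariski closure of a set is contained in its span, so $\Lambda_i(E)\le Z_i(E)$. If $x\notin E_{a-1}$, then $x\in E_c\setminus E_{c-1}$ for some $c\ge a$. Its image $\bar x$ spans a line in the semistable space $E_c/E_{c-1}$, so
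$$H(x)\ge H(\bar x)\ge e^{-\mu(E_c/E_{c-1})}\ge e^{-\mu_i(E)}.$$
Hence, the vectors of height less than $e^{-\mu_i(E)}$ all lie in $E_{a-1}$, and $\Lambda_i(E)\ge e^{-\mu_i(E)}$.
\end{proof}

\begin{theorem}\label{thm-transference}
Let $E$ be a Hermitian space of dimension $n$ and let $1\le i\le n$. Then
$$1\le\Lambda_i(E)\,\Lambda_{n+1-i}(E^\vee)\le Z_i(E)\,Z_{n+1-i}(E^\vee)\le u_n .$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-minima} to $E$ with the index $i$ and to $E^\vee$ with the index $n+1-i$, and multiply the two chains of inequalities. The slopes cancel by \eqref{eq-dual}.
\end{proof}

To test these bounds, we use the computation of the Hermite constant of $\Qbar$ by Gaudron and R\'emond \cite{gr:siegel}. It states that
\begin{equation}\label{eq-hermite}
\sup_{\dim E=n}Z_1(E)^2\,e^{2\mu(E)}=v_n .
\end{equation}

\begin{proposition}\label{prop-sharp}
Let $n\ge1$.
\begin{enumerate}
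\item If $E$ is an orthogonal direct sum of $n$ lines, then $Z(E)^2=\sum_ie^{-2\mu_i(E)}$.
\item There is a sequence of Hermitian spaces $E$ of dimension $n$ and slope $0$ along which, for every $i$,
$$\mu_i(E)\to0,\qquad\Lambda_i(E)^2\to v_n,\qquad Z_i(E)^2\to v_n .$$
Along this sequence, $\liminf Z_1(E)Z_n(E^\vee)\ge v_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $E=L_1\oplus\dots\oplus L_n$. The slopes of $E$ are the numbers $\mu(L_i)$, and $Z(L_i)=H(L_i)=e^{-\mu(L_i)}$. The inequality $\le$ follows from Corollary \ref{cor-linear}. Conversely, let $x=(x_1,\dots,x_n)$ have all its components nonzero. We have $\|x\|_w\ge\|x_i\|_w$ at the finite places and $\|x\|_w^2=\sum\|x_i\|_w^2$ at the infinite places. By \eqref{eq-holder}, $H(x)^2\ge\sum H(x_i)^2=\sum H(L_i)^2$.

(2) Let $\epsilon>0$. By \eqref{eq-hermite}, after rescaling the archimedean norms, there is a space $E$ with $\mu(E)=0$ and $Z_1(E)^2\ge e^{-\epsilon}v_n$. Theorem \ref{thm-zhang} then gives $Z_n(E)^2\le e^{(n-1)\epsilon}v_n$. All the numbers $\Lambda_i(E)$ and $Z_i(E)$ lie between $Z_1(E)$ and $Z_n(E)$, so their squares tend to $v_n$ as $\epsilon\to0$.

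Applying Theorem \ref{thm-zhang} to the first step $E_1$ of the Harder--Narasimhan filtration, we get
$$e^{-\epsilon}v_n\le Z_1(E)^2\le Z_1(E_1)^2\le v_n\,e^{-2\mu_1(E)}.$$
Hence $\mu_1(E)\le\epsilon/2$. The slopes sum to $0$, so they all tend to $0$. Finally, $Z_n(E^\vee)^2\ge v_n$ by Theorem \ref{thm-zhang}, which gives the last assertion.
\end{proof}

Since $v_n/n\to e^{\gamma-1}$ and $u_n/v_n<e$, Proposition \ref{prop-sharp} implies all the optimality statements in Theorems \ref{thm-main-intro}, \ref{thm-minima-intro} and \ref{thm-transference-intro}.

\section{Further Results}

\subsection{Essential minima of subvarieties}
In this subsection, we use the tangent inequality to obtain lower bounds. For an irreducible subvariety $W\subset\PP(E)$ and $k\ge1$, let $\Sec_k(W)$ be the closure of the union of the spans of $k$ points of $W$. By Terracini's lemma (see \cite{zak}), the codimension of $\Sec_k(W)$ in $\PP(E)$ equals the codimension of $T_{x_1}+\dots+T_{x_k}$ in $E$ for general points $x_1,\dots,x_k\in W$.

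\begin{theorem}\label{thm-secant}
Let $E$ be a Hermitian space of dimension $n$ and let $W\subset\PP(E)$ be an irreducible subvariety. If $\Sec_k(W)$ has codimension $c$, then
\begin{equation}\label{eq-secant}
Z(E)^2\le k\,Z(W)^2+u_c\,e^{-2\mu_{\min}(E)} .
\end{equation}
In particular, if $E$ is semistable of slope $0$, then
$$Z(W)^2\ge\frac{v_n-u_c}{k}\ge\frac{e^{\gamma}}{k}\Big(\frac ne-c\Big).$$
\end{theorem}

\begin{proof}
We prove \eqref{eq-secant} by induction on $k$. It is trivial when $W=\PP(E)$, so assume that $W$ is a proper subvariety. If $k=1$ or $W$ is linear, then $c=\dim E/T_x$ for every smooth point $x$. In this case, \eqref{eq-secant} follows from Theorem \ref{thm-tangent}, Theorem \ref{thm-minslope} and \eqref{eq-quotient}.

Now assume that $k\ge2$ and that $W$ is not linear. The $k$-tuples of smooth points whose tangent spaces span a subspace of codimension $c$ contain a dense open subset of $W^k$. Let $U$ be the image of this open set under the first projection, and let $x\in U$. As $W$ is not linear, it is not contained in $\PP(T_x)$. Let $W_x\subset\PP(E/T_x)$ be the closure of its projection from $T_x$.

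By generic smoothness, the affine tangent space of $W_x$ at the image of a general point $x'\in W$ is the image of $T_{x'}$. By Terracini's lemma, $\Sec_{k-1}(W_x)$ has codimension $c$. The projection does not increase heights and sends dense subsets of $W$ to dense subsets of $W_x$, so $Z(W_x)\le Z(W)$. The induction hypothesis and \eqref{eq-quotient} give
$$Z(E/T_x)^2\le(k-1)\,Z(W)^2+u_c\,e^{-2\mu_{\min}(E)}$$
for every $x\in U$. Theorem \ref{thm-tangent} now yields \eqref{eq-secant}.

If $E$ is semistable of slope $0$, then $\mu_{\min}(E)=0$, and $Z(E)^2\ge v_n$ by Theorem \ref{thm-zhang}. Together with Lemma \ref{lem-constants} (3), this gives the second assertion.
\end{proof}

\begin{remark}\label{rem-nondefective}
Let $E$ be semistable of slope $0$ and let $j=\dim W+1$. Suppose that $\Sec_k(W)=\PP(E)$ for the expected value $k=\lceil n/j\rceil$. Since $k\le2n/j$, Theorem \ref{thm-secant} gives $Z(W)^2\ge\frac12e^{\gamma-1}j$. Hence, such varieties satisfy the bound in Question \ref{question-reverse}.
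\end{remark}

\subsection{Slopes of symmetric powers}
Give $\Sym^mE$ its structure as a quotient of $E^{\otimes m}$. For a vector bundle on a complex curve, the maximal slope of $\Sym^mE$ is $m$ times that of $E$. In the arithmetic setting, there is an additional term which is linear in $m$. By \cite[Theorem 1.6]{ballay}, the sequence $\frac1m\mu_1(\Sym^mE)$ converges to $\log Z(E^\vee)$. Applying Theorem \ref{thm-main} to $E^\vee$ and using \eqref{eq-dual}, we determine this limit up to an absolute constant.

\begin{corollary}
Every Hermitian space $E$ of dimension $n\ge1$ satisfies
$$\frac{\gamma-1}{2}\;<\;\lim_{m\to\infty}\frac{\mu_1(\Sym^mE)}{m}-\frac12\log\sum_{i=1}^ne^{2\mu_i(E)}\;<\;\frac{\gamma}{2}.$$
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ballay}
F. Balla\"y, Successive minima and asymptotic slopes in Arakelov geometry, {\em Compos. Math.} 157 (2021), 1302--1339. Theorem numbers refer to arXiv:2002.06026.

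\bibitem{banaszczyk}
W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, {\em Math. Ann.} 296 (1993), 625--635.

\bibitem{bostchen}
J.-B. Bost and H. Chen, Concerning the semistability of tensor products in Arakelov geometry, {\em J. Math. Pures Appl.} 99 (2013), 436--488.

\bibitem{bps}
J. I. Burgos Gil, P. Philippon and M. Sombra, Successive minima of toric height functions, {\em Ann. Inst. Fourier} 65 (2015), 2145--2197.

\bibitem{chen:comparaison}
H. Chen, Sur la comparaison entre les minima et les pentes, {\em Publ. Math. Besan\c{c}on} (2018), 5--23.

\bibitem{chen:iccm}
H. Chen, Comparison of some invariants of Euclidean lattices, International Congress of Chinese Mathematicians, 2019.

\bibitem{dadush}
D. Dadush, On approximating the covering radius and finding dense lattice subspaces, in {\em Proceedings of the 51st ACM Symposium on Theory of Computing}, 2019.

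\bibitem{ekl}
L. Ein, O. K\"uchle and R. Lazarsfeld, Local positivity of ample line bundles, {\em J. Differential Geom.} 42 (1995), 193--219.

\bibitem{gaudron}
\'E. Gaudron, Minima and slopes of rigid adelic spaces, in {\em Arakelov Geometry and Diophantine Applications}, Lecture Notes in Math. 2276, Springer, 2021.

\bibitem{gr:minima}
\'E. Gaudron and G. R\'emond, Minima, pentes et alg\`ebre tensorielle, {\em Israel J. Math.} 195 (2013), 565--591.

\bibitem{gr:siegel}
\'E. Gaudron and G. R\'emond, Corps de Siegel, {\em J. Reine Angew. Math.} 726 (2017), 187--247.

\bibitem{pekker}
A. Pekker, On successive minima and the absolute Siegel's Lemma, {\em J. Number Theory} 128 (2008), 564--575.

\bibitem{rsd}
O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, {\em Ann. of Math.} 199 (2024), 1--49.

\bibitem{roythunder}
D. Roy and J. L. Thunder, An absolute Siegel's lemma, {\em J. Reine Angew. Math.} 476 (1996), 1--26.

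\bibitem{zak}
F. L. Zak, {\em Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\bibitem{zhang}
S. Zhang, Positive line bundles on arithmetic varieties, {\em J. Amer. Math. Soc.} 8 (1995), 187--221.

\end{thebibliography}

\end{document}
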